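\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}

\begin{document}

\title[A short proof of the 26 unknowns theorem]
{A short proof that $\mathbb Z$ is diophantine over $\mathbb Q$ with 26 unknowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hilbert's tenth problem, diophantine sets, supersingular reduction,
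primes in arithmetic progression, Pell equations.
\newline\indent 2020 {\it Mathematics Subject Classification}.
Primary 11U05; Secondary 11G05, 11G50.}

\begin{abstract}
Z.-W. Sun recently showed that some polynomial $F(x,y_1,\ldots,y_{26})$ with
integer coefficients satisfies
$$x\in\Z\iff\exists\,y_1,\ldots,y_{26}\in\Q\ [F(x,y_1,\ldots,y_{26})=0]$$
for all $x\in\Q$. We give a short proof of this theorem. It uses a rank-one
elliptic curve over $\Q(\sqrt2)$ on whose points, modulo any prime
$p\equiv3\pmod8$, multiplication by $p$ agrees with complex multiplication by
$\pm i$. One arithmetic progression of primes then supplies all the witnesses.
We also prove the pole predicate and the height estimate that the argument
needs. No form of the $abc$ inequality is used.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

For a given ring, Hilbert's Tenth Problem is the question whether the
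solvability of polynomial equations in that ring is decidable. For $\Z$ the
answer is no, by the work of Davis, Putnam and Robinson \cite{DPR} and of
Matiyasevich \cite{Mat}. For $\Q$ the same answer was obtained by OpenAI
\cite{OAI} in 2026.

We call $A\subseteq\Q$ \emph{diophantine over $\Q$ with $n$ unknowns} when $A$
is the set of first coordinates of the rational zeros of some polynomial in
$\Z[X,Y_1,\ldots,Y_n]$.

Definitions of $\Z$ in $\Q$ involving universal quantifiers are due to Robinson
\cite{Rob}, Poonen \cite{Poonen} and Koenigsmann \cite{Koen}. Existential ones
appeared soon after \cite{OAI}; see \cite{ZQ,BB,KPV}. The one in \cite{ZQ} has
$221$ unknowns. That of Bhargava and Burungale \cite{BB} passes through the
Davis--Putnam--Robinson--Matiyasevich theorem and does not aim at a small count.
Sun \cite{Sun26} then obtained the following result.

\begin{theorem}\label{thm:main}
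Some $F\in\Z[X,Y_1,\ldots,Y_{26}]$ has the property that a rational number $x$
is an integer exactly when $F(x,y_1,\ldots,y_{26})=0$ is solvable in rational
numbers $y_1,\ldots,y_{26}$.
\end{theorem}

Smaller counts have since been reached. Prunescu and Negulescu \cite{PN} get
$10$ by combining Sun's constructions with the recently announced $abc$ and
Vojta inequalities. They also report a bound of $19$ by Sun and Li, and a
definition with $10$ unknowns by Brox that relies on $abc$. Our aim is a simple
proof of Theorem~\ref{thm:main}, and we do not try to lower the count.

Like \cite{Sun26,BB,PN}, we follow a scheme that originates in \cite{OAI}. An
integer $n$ is represented by the point $[n]P$ of an elliptic curve of rank
one. Formal logarithms at two conjugate places read $n$ modulo a prime power.
A \emph{pole predicate} enforces this reading at the primes where a given
rational number has odd valuation, and a \emph{height estimate} shows that the
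product of those primes is large. From \cite{Sun26} we also take the idea of
bounding the height of the input by a Pell equation together with a separate
valuation test. The simplifications are these.

\begin{enumerate}
\item In \cite{Sun26,PN} one comparison point serves many primes. This requires
a special theorem on patterns of norms of Gaussian primes with almost coprime
group orders. In \cite{BB} the Green--Tao theorem suffices, but the auxiliary
points are $\Z[i]$-multiples of $P$, which have twice as many parameters. We
work instead at supersingular primes of a quartic twist, where any rational
integer $m\equiv p\pmod{p^2+1}$ acts as $\pm i$. These congruences are
automatically compatible for every second term of a progression of primes
$\equiv3\pmod4$. This is the main new point (Lemmas~\ref{lem:frob}
and~\ref{lem:crt}).
\item The index that represents the input also determines the base of the Pell
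equation, so three indices suffice in place of four. This leaves room for one
more pole predicate, and then Siegel's theorem replaces the trace-height
theorem of \cite{ZQ}. Odd-index certificates and an explicit generator are not
needed.
\item Our pole predicate comes from twists of $X_0(49)$. Descent by a
$2$-isogeny replaces the full $2$-descent and the genus-sum computation of
\cite[Section 2]{BB}.
\item All finite algebraic choices are absorbed by one short Noetherian
induction.
\end{enumerate}

The height estimate is not new in substance: we prove it by the method of
\cite[Section 3]{BB}. No result of \cite{OAI,ZQ,BB,KPV,Sun26,PN} is assumed.
Apart from classical material, we use three general theorems that predate them,
namely those of von K\"anel and Kret, of Burungale, Castella, Skinner and Tian,
and of Green and Tao. They are stated as Theorems~\ref{thm:vkk},
\ref{thm:bcst} and~\ref{thm:gt}. The unknowns are distributed as follows:
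\begin{equation}\label{eq:count}
 \underbrace{8\cdot2}_{\text{eight points}}
 +\underbrace{1}_{\text{parameter }t}
 +\underbrace{4\cdot2}_{\text{four pole predicates}}
 +\underbrace{1}_{\text{finite choices}}=26.
\end{equation}

\section{Notation and arithmetic tools}\label{sec:tools}

We write $h$ for the absolute logarithmic Weil height. For $\beta\in\Q^\times$,
let $M(\beta)$ be the product of the primes $p>7$ for which $v_p(\beta)$ is odd.
Implied constants never depend on the input or on the witnesses.

Let $K=\Q(\sqrt2)$ and $L=K(i)$, and let $\tau$ be the automorphism of $L$ that
negates both $\sqrt2$ and $i$. An odd prime $p$ is unramified in $L$, and we
normalize $v_\fp(p)=1$ for $\fp\mid p$. A prime $p\equiv3\pmod8$ is inert in
$K$ and lies below two primes of $L$. Both are fixed by $\tau$, and they
correspond to the two square roots of $-1$ in $\mathcal O_K/p=\F_{p^2}$.

A curve $C:y^2=x(x^2+ax+b)$ over a field $F$ of characteristic zero is
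$2$-isogenous to $C':y^2=x(x^2-2ax+a^2-4b)$. The descent homomorphism
$\alpha:C(F)\to F^\times/F^{\times2}$ sends $(0,0)$ to $b$ and any other affine
point to its abscissa. If $F$ is a number field, then
\begin{equation}\label{eq:rank}
 |\alpha(C(F))|\cdot|\alpha(C'(F))|=2^{\,2+\operatorname{rank}C(F)};
\end{equation}
see \cite[Section X.4]{Sil}.

\subsection{The rank-one curve}

Put
\[
 D=2+\sqrt2,\qquad E:\ y^2=x^3-Dx,\qquad [i](x,y)=(-x,iy).
\]
The curve $E$ has good reduction at all odd primes.

\begin{lemma}\label{lem:rank}
The group $E(K)$ has rank one.
\end{lemma}
\begin{proof}
Let $\varepsilon=1+\sqrt2$, so that $D=\varepsilon\sqrt2$. Both images in
\eqref{eq:rank} lie in the group $\langle-1,\varepsilon,\sqrt2\rangle$ of order
$8$. On $E':y^2=x^3+4Dx$ the classes are totally positive, so the image is
$\{1,D\}$. On $E$ the points $(0,0)$ and $(\varepsilon,\varepsilon)$ give the
independent classes $-D$ and $\varepsilon$. It remains to exclude the class
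$-1$.

A point with $x=-u^2\ne0$ would make $D-u^4$ a square in $\Q_2(\sqrt2)$. Let $v$
be the valuation with $v(\sqrt2)=1$. If $v(u)>0$, then $v(D-u^4)=1$. If
$v(u)=0$, then $D-u^4\equiv1+\sqrt2\pmod2$, while squares of units are
$\equiv1\pmod2$. If $v(u)<0$, then $1-D/u^4\equiv1\pmod{4\sqrt2}$ is a square,
and $-1$ would be a square in $\Q_2(\sqrt2)$. Each case is impossible.
\end{proof}

Let $\nu$ be the order of the torsion subgroup of $E(K)$. Then
$[\nu]E(K)=\Z P$ for a point $P$ of infinite order, which we fix.

\begin{lemma}\label{lem:frob}
Let $p\equiv3\pmod8$ be prime. The primes of $L$ above $p$ can be labelled
$\fp,\fq$ so that, for all $Q\in E(K)$ and all integers $m\equiv p\pmod{p^2+1}$,
\[
 [m]Q\equiv[i]Q\pmod\fp\qquad\text{and}\qquad[m]Q\equiv-[i]Q\pmod\fq .
\]
\end{lemma}
\begin{proof}
Choose $\theta\in\overline\F_p$ with $\theta^4=D$, and put
$\zeta=\theta^{p^2-1}$. Since $D$ has norm $2$,
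\[
 \zeta^2=(D^{p+1})^{(p-1)/2}=2^{(p-1)/2}=-1.
\]
The map $\psi(x,y)=(x/\theta^2,y/\theta^3)$ is an isomorphism from the reduction
of $E$ to $y^2=x^3-x$. The latter curve has trace zero over $\F_p$, so its
$p^2$-power Frobenius is $[-p]$. For $(x,y)\in E(\F_{p^2})$, this Frobenius sends
$\psi(x,y)$ to $\psi(-x,\zeta y)$. Thus $[p](x,y)=(-x,-\zeta y)$ on
$E(\F_{p^2})$, and $p^2+1$ kills this group. Take for $\fp$ the prime at which
$i\equiv-\zeta$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $n_1,n_2,n_3$ be nonzero integers with distinct absolute values, and let
$B=\max_j|n_j|$. Then $w=\sum_jx([n_j]P)$ satisfies $B^2\ll1+h(w)$.
\end{lemma}
\begin{proof}
Let $\fd_n$ be the denominator ideal of $x([n]P)$ in $\mathcal O_K$. At each
prime, the points whose abscissa has a pole of at least a given positive order
form a subgroup. Hence $\gcd(\fd_m,\fd_n)=\fd_{\gcd(m,n)}$. By Siegel's theorem
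\cite[Theorem IX.3.1]{Sil} and the quadratic growth of the height,
$\log\Nm\fd_n=(\gamma+o(1))n^2$ for some $\gamma>0$.

Suppose $|n_1|=B$, and put $g_j=\gcd(n_1,n_j)\le B/2$ for $j=2,3$. A pole of
$x([n_1]P)$ persists in $w$ with the same order, unless another summand has a
pole of at least that order. So $\fd_B$ divides $\fd_{g_2}\fd_{g_3}$ times the
denominator of $w$. Therefore $2h(w)\ge(1-\frac14-\frac14+o(1))\gamma B^2$.
\end{proof}

\subsection{Formal logarithms}

We recall some facts from \cite[Chapters IV and VII]{Sil}. Put $z=-x/y$. The
formal logarithm of $E$ is $\log_E(Z)=\sum_{n\ge1}a_nZ^n/n$, with $a_1=1$ and
$a_n\in\mathcal O_K$. Let $\fp$ be an odd prime of $L$. Call $V\in E(L)$
\emph{formal at} $\fp$ if it reduces to the identity $O$; for $V\ne O$ this
means $v_\fp(x(V))<0$. On such points $V\mapsto\log_Ez(V)$ is $\Z[i]$-linear,
because $[i]$ multiplies $dx/y$ by $i$. Moreover
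$v_\fp(\log_Ez(V))=v_\fp(z(V))=-\frac12v_\fp(x(V))$.

Suppose that $V=[a]P$ and $W=[b]P$ are formal at $\fp$, where
$a,b\in\Z[i]\setminus\{0\}$. From $[b]V=[a]W$ we get
\begin{equation}\label{eq:log}
 \frac{\log_Ez(V)}{\log_Ez(W)}=\frac ab
 \qquad\text{and}\qquad
 v_\fp\Bigl(\frac{x(W)}{x(V)}\Bigr)=2v_\fp\Bigl(\frac ab\Bigr).
\end{equation}

\subsection{The height estimate}

We need the case of surfaces in \cite[Theorem B(i)]{vKK}.

\begin{theorem}[von K\"anel--Kret]\label{thm:vkk}
Let $A$ be an abelian surface over a number field $F$, and let
$F_0\subseteq\operatorname{End}(A)\otimes\Q$ be a quadratic field. Suppose that
for each $\sigma\in\operatorname{Gal}(\overline\Q/\Q)$ there is an $F_0$-linear
isogeny $\sigma^*A_{\overline\Q}\to A_{\overline\Q}$. Let $N$ be the product of
the rational primes that ramify in $F$ or lie below a place of bad reduction of
$A$. Then the stable Faltings height satisfies $h_{\rm Fal}(A)\le cN^{48}$,
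where $c$ depends only on $[F:\Q]$.
\end{theorem}

Define
\[
 f(T)=T(T^2-1)(T^2-4)(T-3)\qquad\text{and}\qquad g(T)=1+7(2T)^{12}.
\]
At a prime $p>7$, a value of $f$ or $g$ at a rational number can only have a
pole of even order.

\begin{lemma}\label{lem:height}
There is a constant $C_1\ge1$ such that, for $t,X\in\Q$ with $f(t)\ne0$,
\[
 h(t)\le C_1M(f(t))^{48}\qquad\text{and}\qquad h(X)\le C_1M(g(X))^{48}.
\]
\end{lemma}
\begin{proof}
Let $\mathcal O$ be a maximal order in the rational quaternion algebra of
discriminant $6$. The full Atkin--Lehner quotient of its Shimura curve is
$\mathbb P^1_\Q$. It has a coordinate $J$ in which the elliptic points are
$0,1,\infty$, of orders $4,2,6$ \cite[Section 3.1]{Elk}. Level $V_1(5)$ gives a
smooth projective curve $Y/\Q$ with a universal abelian surface $\mathcal A$ on
which $\mathcal O$ acts \cite[Section 2]{Buz}. Since $Y$ has no elliptic points,
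the map $Y\to\mathbb P^1$ has ramification index $4,2,6$ at every point above
$0,1,\infty$ respectively, and it is unramified elsewhere.

For $J\in\Q\setminus\{0,1\}$, let $R(J)$ be the product of the primes $p>7$ that
violate at least one of the conditions
\begin{equation}\label{eq:orb}
\begin{gathered}
 4\mid\max\{v_p(J),0\},\qquad 2\mid\max\{v_p(1-J),0\},\\
 6\mid\max\{-v_p(J),0\}.
\end{gathered}
\end{equation}
Choose $y\in Y(\overline\Q)$ above $J$. The field $\Q(y)$ has bounded degree.
Outside a fixed finite set of primes, it is unramified wherever \eqref{eq:orb}
holds. This is Beckmann's theorem \cite{Beck}, in the form given in
\cite[Section 3]{DG}, applied to the Galois closure of the cover. As $Y$ is
projective, $\mathcal A_y$ has good reduction outside a fixed finite set of
primes. Every conjugate of $y$ lies above the same $J$. So the corresponding
surface is an Atkin--Lehner transform of $\mathcal A_y$, and is
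$\mathcal O$-linearly isogenous to it. Theorem~\ref{thm:vkk}, with any quadratic
subfield of $\mathcal O\otimes\Q$, now bounds $h_{\rm Fal}(\mathcal A_y)$ above
by $O(R(J)^{48})$.

The Hodge bundle of $\mathcal A$ is ample on $Y$. If $h_\omega\ge1$ is an
associated Weil height, then
$h_{\rm Fal}(\mathcal A_y)=h_\omega(y)+O(1+\log h_\omega(y))$ by Faltings'
comparison \cite[Section 3]{Fal}. Hence
\begin{equation}\label{eq:hJ}
 h(J)\ll h_\omega(y)\ll R(J)^{48}.
\end{equation}

For $X\ne0$ take $J=-7(2X)^{12}$. Then $1-J=g(X)$ and $R(J)=M(g(X))$, so
\eqref{eq:hJ} gives the second inequality. For the first we use the map of
\cite[Section 3]{BB}:
\[
 J=\frac{27t^2}{4(t^2-1)^3},\qquad 1-J=\frac{(t^2-4)(2t^2+1)^2}{4(t^2-1)^3}.
\]
Let $p>7$ with $v_p(f(t))$ even. If $v_p(t)<0$, then $v_p(J)=-4v_p(t)$.
Otherwise at most one linear factor of $f(t)$ is a nonunit, so all of them have
even valuation. In both cases \eqref{eq:orb} holds. Thus $R(J)\mid M(f(t))$,
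while $h(J)=6h(t)+O(1)$.
\end{proof}

\subsection{A pole predicate with two parameters}

Put $q(T)=T^2+21T+112$. For $c\in\Q$, let $\Phi(c)$ be the statement that there
are $r_1,r_2\in\Q$ for which
\begin{equation}\label{eq:Phi}
 c\,q(r_1),\qquad c\,q(r_2),\qquad(1-c)r_1r_2
\end{equation}
are all squares in $\Q$, zero being allowed. As in \cite{OAI,BB}, witnesses come
from rational points on two quadratic twists. We shrink their Selmer groups by
twisting at auxiliary primes, in the manner of Mazur and Rubin \cite{MR}, and
then apply the main theorem of \cite{BCST}.

\begin{theorem}[Burungale--Castella--Skinner--Tian]\label{thm:bcst}
Let $C/\Q$ be an elliptic curve with complex multiplication, such that the
different of the CM field exactly divides the conductor of the Hecke character
of $C$. Let $p$ be a prime of good ordinary reduction, possibly $p=2$. If the
$p^\infty$-Selmer group of $C$ has $\Z_p$-corank one, then $C(\Q)$ is infinite.
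\end{theorem}

\begin{lemma}\label{lem:pole}
Let $c\in\Q^\times$.

{\rm(i)} If $\Phi(c)$ holds, $p\nmid14$ and $v_p(c)$ is odd, then $v_p(c)>0$.

{\rm(ii)} Suppose that $c\in b\,\Q^{\times2}$, where $b\equiv1\pmod8$ is positive
and squarefree, and that $\leg{-7}p=1$ and $v_p(c)>0$ for every prime $p\mid b$.
Suppose also that $1-c$ is a nonzero square in $\R$, $\Q_2$ and $\Q_7$. Then
$\Phi(c)$ holds.
\end{lemma}
\begin{proof}
(i) Each $v_p(q(r_j))$ is odd, which forces $r_j$ to be a $p$-adic unit. Hence
$v_p(1-c)$ is even, so $v_p(c)$ is not negative.

(ii) Let $b'$ be the squarefree part of $1-c$. It is positive, prime to $7$, and
$\equiv1\pmod8$. At a prime dividing $b$ we have $1-c\equiv1$. At a prime
dividing $b'$ we have $c\equiv1$, because $c$ has no pole of odd order. Thus $b$
and $b'$ are coprime, and each is a square at the primes dividing the other.

For squarefree $d\equiv1\pmod8$ prime to $7$, consider
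\[
 C_d:\ y^2=x(x^2+21dx+112d^2),\qquad C_d':\ y^2=x(x^2-42dx-7d^2).
\]
It suffices to find $d_1,d_2$ with $d_1d_2\in b'\Q^{\times2}$ and rational points
on $C_{d_j}$ with abscissas $x_j\in b\,\Q^{\times2}$. Indeed, $r_j=x_j/d_j$ then
makes the three numbers \eqref{eq:Phi} squares.

\emph{Local conditions.} The groups $W_v=\alpha(C_d(\Q_v))$ and
$W_v'=\alpha(C_d'(\Q_v))$ are exact annihilators for the Hilbert symbol. They
cut out Selmer groups $S(d)\ni7$ and $S'(d)\ni-7$ in $\Q^\times/\Q^{\times2}$. We
have $W_\infty=1$. Also $W_7=\{1,7\}$, since $W_7'\ne1$. The group $W_2$ does not
depend on $d$, and for $p\nmid14d$ the group $W_p$ consists of the unit classes.

Let $p\mid d$. An abscissa of even valuation has class $1$ or $7$. For an
abscissa $x$ of odd valuation, $x/d$ is congruent modulo $p$ to a root
$\theta_p\in\Z_p^\times$ of $q$. The discriminant of $q$ is $-7$ and the product
of its roots is $112$. Hence $W_p$ is given by the table
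\[
\begin{array}{c|c|c}
 &\leg{-7}p=1&\leg{-7}p=-1\\[2pt]\hline
 p\equiv1\pmod4&\{1,d\theta_p\}&\text{the unit classes}\\
 p\equiv3\pmod4&\text{all classes}&\{1\}
\end{array}
\]
Call a prime $l\equiv1\pmod4$ with $\leg{-7}l=-1$ \emph{neutral}; then $W_l$ is
the same whether or not $l\mid d$. Cassels' formula
$|S(d)|/|S'(d)|=\prod_v(|W_v|/2)$ (see \cite{Cas} or \cite[Theorem 8.7.9]{NSW})
gives
\begin{equation}\label{eq:cassels}
 \dim S(d)-\dim S'(d)=\chi(d)+\text{const},\qquad
 \chi(d)=\sum_{p\mid d,\ p\equiv3\,(4)}\leg{-7}p .
\end{equation}

\emph{The initial pair.} As $b'\equiv1\pmod4$, the sum $\chi(b')$ is even. So we
can factor $b'=b_1b_2$ with $\chi(b_1)=\chi(b_2)$. Put $d_j=\pm l\,b\,b_j$, where
$l\nmid bb'$ is neutral. By Dirichlet's theorem we can choose $l$ and the common
sign so that $d_1\equiv1\pmod8$ and $d_1\theta_p\in b\,\Q_p^{\times2}$ for all
$p\mid b$. The same then holds for $d_2$, because $b'$ is a square at $2$ and at
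these primes. Since $b$ is a square at $\infty$, $2$, $7$ and the primes of $b'$,
we have $b\in S(d_1)\cap S(d_2)$. Moreover $\chi(d_1)=\chi(d_2)$.

\emph{Twisting.} Given a prime $\pi\equiv3\pmod4$ not dividing $7d_1d_2$, choose
a new neutral prime $l\equiv-\pi\pmod{8d_1d_2}$, and multiply both $d_j$ by
$-\pi l$. This changes the local conditions only at $\pi$. It preserves the
square class of $d_1d_2$ and the equality $\chi(d_1)=\chi(d_2)$. We shall choose
$\pi$ by prescribing finitely many Legendre symbols.

If $\leg{-7}\pi=1$, then $S'(d_j)$ is replaced by its subgroup of squares at
$\pi$, and $S(d_j)$ can only grow. Any given class other than $1,-7$ is a
nonsquare at some such $\pi$. After finitely many steps, therefore,
$S'(d_1)=S'(d_2)=\{1,-7\}$. By \eqref{eq:cassels}, the groups $S(d_1)$ and
$S(d_2)$ then have the same dimension, which is at least $2$ after one more step.

If this dimension exceeds $2$, pick $a_j\in S(d_j)\setminus\langle7,b\rangle$.
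These classes are positive, so there is a prime $\pi$ at which $7,b$ are squares
and $-1,a_1,a_2$ are nonsquares. Now $\leg{-7}\pi=-1$, and twisting replaces each
$S(d_j)$ by a subgroup of index $2$ containing $b$. By \eqref{eq:cassels}, the
groups $S'(d_j)$ still have order $2$. We thus reach
\[
 b\in S(d),\qquad|S(d)|=4,\qquad S'(d)=\{1,-7\}\qquad(d=d_1,d_2).
\]

\emph{Rational points.} Suppose that $C_d(\Q)$ is finite for one of these $d$.
Let $\phi:C_d\to C_d'$ be the $2$-isogeny. By \eqref{eq:rank}, the
Tate--Shafarevich groups satisfy $\Sha(C_d)[\phi]=0$ and
$|\Sha(C_d')[\hat\phi]|=2$. So $|\Sha(C_d')[2]|=2$. Cassels' pairing is
alternating, and nondegenerate modulo divisible elements \cite{Cas}. Hence
$\Sha(C_d')[2^\infty]\cong\Q_2/\Z_2$, and the $2^\infty$-Selmer groups of $C_d'$
and $C_d$ have corank one. But $C_d$ is the twist by $d$ of $X_0(49)$. It has
complex multiplication by $\Q(\sqrt{-7})$, Hecke conductor $(d\sqrt{-7})$, and
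good ordinary reduction at $2$. This contradicts Theorem~\ref{thm:bcst}.

So $C_d(\Q)$ is infinite, and \eqref{eq:rank} gives $\alpha(C_d(\Q))=S(d)$. The
class $b$ is then attained at a point of infinite order, as required.
\end{proof}

\subsection{Combining congruences}

One instance of $\Phi$ can test a whole list $\mathbf y=(y_0,\ldots,y_{N-1})$ of
rational numbers. Pad the list with zeros so that $N$ is a power of $2$, and fix
an integer $s\ge N+2$ with $(15/14)^s>N$. For $\beta\in\Q^\times$, let
$\mathcal T(\beta;\mathbf y)$ be the statement $\Phi(c)$, where
\begin{equation}\label{eq:T}
 c=\Bigl(\frac{14}{15}\Bigr)^{2s}\frac{Y^2}\beta,\qquad
 Y=\sum_{j=0}^{N-1}\beta^{-j}\Bigl(\frac{y_j^2}{1+y_j^2}\Bigr)^N.
\end{equation}
Call $\beta$ \emph{admissible} if $\beta>1$, its reduced denominator is a square,
its numerator is $\equiv1\pmod8$, and $\leg{-7}p=1$ for each prime factor $p$ of
the numerator. These prime factors all exceed $7$.

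\begin{lemma}\label{lem:test}
{\rm(i)} If $\mathcal T(\beta;\mathbf y)$ holds, $p>7$, and $v_p(\beta)$ is
positive and odd, then $v_p(y_j)>0$ for all $j$.

{\rm(ii)} If $\beta$ is admissible and $v_p(y_j)\ge v_p(\beta)$ for all $j$ and
all $p\mid M(\beta)$, then $\mathcal T(\beta;\mathbf y)$ holds.
\end{lemma}
\begin{proof}
(i) Either $Y=0$, or $v_p(c)$ is odd and so is positive by
Lemma~\ref{lem:pole}(i). In both cases $v_p(Y)>0$. Since $v_p(\beta)$ is odd, the
nonzero terms of $Y$ have distinct valuations modulo $N$. Hence every term has
positive valuation. Thus $v_p(y_j^2/(1+y_j^2))>0$, which means $v_p(y_j)>0$.

(ii) As $\Phi(0)$ is true, assume $Y\ne0$. For $p\mid M(\beta)$ we have
$v_p(Y)\ge v_p(\beta)$, so $v_p(c)>0$. Each $y_j^2/(1+y_j^2)$ lies in $[0,1]$, in
$\frac12\Z_2$ and in $\Z_7$, while $1/\beta$ lies in $(0,1)$, in $\Z_2$ and in
$\Z_7$. Therefore $0<c<1$, $v_2(c)\ge3$ and $v_7(c)\ge1$. Now apply
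Lemma~\ref{lem:pole}(ii).
\end{proof}

\section{The local test for three indices}\label{sec:local}

Fix an integer $k$ with $2^{k-48}\ge C_1$. Define $\Delta\in\Z[n_1,n_2,n_3]$ by
\begin{equation}\label{eq:pell}
\begin{gathered}
 e=g(n_1)^k,\qquad u=n_3-en_2,\\
 \Delta(n_1,n_2,n_3)=u(u+2)-e^3(e+2)n_2^2 .
\end{gathered}
\end{equation}
Its degree is $\delta=48k+2$. Put $\kappa=24\delta+1$.

Let $\ell(Z)$ be the sum of the terms of $\log_E(Z)$ of degree at most $3\kappa$.
If it vanishes at $z([-2i]P)$, add $Z^{3\kappa+1}$ to it, so that in any case
$\ell(z([-2i]P))\ne0$. For a prime $p>3\kappa+1$ and any $n>3\kappa$ we have
$n-1-v_p(n)\ge3\kappa$. So if $V\ne O$ is formal at $\fp\mid p$, then
\begin{equation}\label{eq:trunc}
 \ell(z(V))/\log_Ez(V)\equiv1\pmod{\fp^{3\kappa}}.
\end{equation}

Let $X\in\Q$ be the input. Put $P_0=P$ and $n_0=1$, and take seven nonzero points
\[
 P_j=[n_j]P\quad(1\le j\le3),\qquad U_j=[m_j]P\quad(0\le j\le3)
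\]
of $\Z P$. The points $V_j=U_j-[i]P_j=[m_j-in_j]P$ have infinite order. Provided
that $\ell(z(V_0))\ne0$, put
\[
 \lambda_j=\frac{\ell(z(V_j))}{\ell(z(V_0))}\in L\qquad(1\le j\le3).
\]
Let $\xi_0,\ldots,\xi_{17}$ be the nine numbers
\begin{equation}\label{eq:list}
\begin{gathered}
 x(V_j)^{-2\kappa}\quad(0\le j\le3),\qquad
 \lambda_j-\tau\lambda_j\quad(1\le j\le3),\\
 \lambda_1-X,\qquad\Delta(\lambda_1,\lambda_2,\lambda_3)
\end{gathered}
\end{equation}
together with their images under $\tau$. Let $\boldsymbol\eta\in\Q^{69}$ be the
list of coefficients of $\Nm_{L/\Q}(\sum_r\xi_rT^r)$, and write
$v_p(\boldsymbol\eta)$ for the least valuation of its entries. By Gauss's lemma,
for an odd prime $p$ and any $\fp\mid p$,
\begin{equation}\label{eq:gauss}
 v_p(\boldsymbol\eta)=\sum_{\sigma\in\operatorname{Gal}(L/\Q)}
 \min_rv_{\sigma\fp}(\xi_r).
\end{equation}

The first lemma below adapts the two-anchor computation of
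\cite[Lemma 3.1]{Sun26} to the anchors $\pm i$.

\begin{lemma}\label{lem:read}
If $p>3\kappa+1$ is prime and $v_p(\boldsymbol\eta)\ge4\kappa$, then
\[
 v_p(X-n_1)\ge\kappa\qquad\text{and}\qquad v_p(\Delta(n_1,n_2,n_3))\ge\kappa.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:gauss}, some $\fp\mid p$ has $v_\fp(\xi_r)\ge\kappa$ for all $r$. The
list is stable under $\tau$, so every $V_j$ is formal at both $\fp$ and
$\tau\fp$. Put $\mu_j=(m_j-in_j)/(m_0-i)$. By \eqref{eq:log} and
\eqref{eq:trunc}, we have $\lambda_j/\mu_j\equiv1$ modulo the $3\kappa$th power of
either prime. Applying $\tau$ to the second congruence, we get
\[
 \lambda_j/\mu_j\equiv1\quad\text{and}\quad
 \tau\lambda_j/\overline\mu_j\equiv1\pmod{\fp^{3\kappa}}.
\]
One of $m_0\pm i$ is a unit at $\fp$. So one of $\mu_j,\overline\mu_j$ is integral
at $\fp$, and hence so is one of $\lambda_j,\tau\lambda_j$. As
$v_\fp(\lambda_j-\tau\lambda_j)\ge\kappa$, all four numbers are integral and
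congruent modulo $\fp^\kappa$. Therefore
\[
 2in_j=(m_0+i)\overline\mu_j-(m_0-i)\mu_j\equiv2i\lambda_j\pmod{\fp^\kappa}.
\]
Thus $\lambda_j\equiv n_j$, and the last two entries of \eqref{eq:list} give the
result.
\end{proof}

\begin{lemma}\label{lem:pass}
Fix nonzero integers $n_1,n_2,n_3$ with $\Delta(n_1,n_2,n_3)=0$, and let $X=n_1$.
The following holds for every sufficiently large prime $p\equiv3\pmod8$. If
$m\equiv p\pmod{p^2+1}$ and $U_j=[m]P_j$ for $0\le j\le3$, then
$\ell(z(V_0))\ne0$ and $v_p(\boldsymbol\eta)\ge6\kappa$.
\end{lemma}
\begin{proof}
Take $\fp,\fq$ from Lemma~\ref{lem:frob}, and recall that $\tau$ fixes both.
Modulo $\fq$, the point $V_j$ is congruent to $[-2i]P_j$, which does not depend
on $p$ or $m$. So for large $p$ the numbers $x(V_j)$, $y(V_j)$ and
$\ell(z(V_0))$ are units at $\fq$, and $v_\fq(\xi_r)\ge0$ for all $r$.

At $\fp$ the points $V_j=[n_j]V_0$ are formal. By \eqref{eq:log} and
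\eqref{eq:trunc} we have $\lambda_j\equiv n_j\pmod{\fp^{3\kappa}}$, so
$v_\fp(\xi_r)\ge3\kappa$ for all $r$. Each of $\fp,\fq$ occurs twice in
\eqref{eq:gauss}.
\end{proof}

\section{The four-predicate certificate}\label{sec:cert}

A \emph{certificate} for $X\in\Q$ consists of a number $t\in\Q$ and eight points
\[
 G,\ P_1,\ P_2,\ P_3,\ U_0,\ U_1,\ U_2,\ U_3\in\Z P\setminus\{O\}
\]
subject to three conditions. To state them, write
\[
 x(P_1)+x(P_2)+x(P_3)=w_1+w_2\sqrt2\qquad(w_1,w_2\in\Q),
\]
and put $w_0=0$ and $t_j=t+w_j$ for $0\le j\le2$. Let $\boldsymbol\rho\in\Q^6$ list
the coordinates, in the basis $1,\sqrt2$, of
\begin{equation}\label{eq:depth}
 \frac1{x(G)},\qquad\frac{x(G)}{x(P_2)},\qquad\frac{x(P_2)}{x(P_3)}.
\end{equation}
The conditions are the following.
\begin{itemize}
\item[(C1)] The abscissas of $P_1,P_2,P_3$ are distinct, $\ell(z(V_0))\ne0$, and
$f(t_j)\ne0$ for $j=0,1,2$.
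\item[(C2)] $\mathcal T\bigl(f(t_j);\,f(t_j)^{-4\kappa}\boldsymbol\eta\bigr)$ holds
for $j=0,1,2$.
\item[(C3)] $\mathcal T(g(X);\boldsymbol\rho)$ holds.
\end{itemize}
They involve only $X$, $t$ and the coordinates of the points. The indices $n_j$
and $m_j$ appear only in the proofs.

\section{Completeness with one multiplier}\label{sec:complete}

We use the following case of \cite[Theorem 1.2]{GT}.

\begin{theorem}[Green--Tao]\label{thm:gt}
The primes in any reduced residue class contain arbitrarily long nonconstant
arithmetic progressions.
\end{theorem}

\begin{lemma}\label{lem:crt}
Let $w_0,w_1,w_2\in\Q$ and $H\ge1$. There are a rational number $t>H$ and an
integer $m$ with the following properties. Each $f(t+w_j)$ is admissible and has
squarefree numerator. Each prime factor $p$ of these numerators satisfies
\[
 p>H,\qquad p\equiv3\pmod8,\qquad m\equiv p\pmod{p^2+1}.
\]
\end{lemma}
\begin{proof}
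Choose a positive integer $d$ such that the numbers $d(w_j-c)$, for $0\le j\le2$
and $c\in\{-2,\ldots,3\}$, are even integers. Let $R$ be an integer bounding
their absolute values. We may assume that $H$ is an integer. By
Theorem~\ref{thm:gt}, there are positive integers $a,b$ such that $a+rb$ is a
prime $\equiv43\pmod{56}$ whenever $|r|\le R+dH$. Such a prime is
$\equiv3\pmod8$ and $\equiv1\pmod7$, so $-7$ is a square modulo it. The terms with
$|r|\le R$ exceed $dbH$.

Put $t=a/(db)$. Then $t>H$ and
\[
 f(t+w_j)=(db)^{-6}\prod_{c=-2}^3\bigl(a+d(w_j-c)b\bigr).
\]
The six factors are distinct primes larger than $dbH$, and their product is
$\equiv3^6\equiv1\pmod8$. So $f(t+w_j)$ is admissible.

Let $p,p'$ be any two primes occurring in these three products. Their positions
in the progression are even, so $p''=(p+p')/2$ is also a term. It is a prime
$\equiv3\pmod4$, and therefore does not divide $p^2+1$. Now
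$\gcd(p^2+1,p'^2+1)$ is twice an odd number and divides
$p^2-p'^2=2p''(p-p')$. Hence it divides $p-p'$. The congruences
$m\equiv p\pmod{p^2+1}$ are thus pairwise compatible, so they have a common
solution.
\end{proof}

\begin{proposition}\label{prop:complete}
Every nonzero integer $X$ has certificates with $t$ arbitrarily large.
\end{proposition}
\begin{proof}
Put $n_1=X$ and $e=g(X)^k$. The integer $g(X)=1+7(2X)^{12}$ is admissible. Choose
an integer $\gamma\ge1$ so divisible that $G=[\gamma]P$ satisfies
$v_\fp(1/x(G))\ge v_\fp(g(X))$ for all $\fp\mid g(X)$.

Since $e(e+2)$ is not a square, the Pell equation $a^2-e^3(e+2)b^2=1$ has a
solution in positive integers with $\gamma e\mid b$. Put
\[
 n_2=2ab,\qquad u=2e^3(e+2)b^2,\qquad n_3=u+en_2.
\]
Then $u+2=2a^2$, so $\Delta(n_1,n_2,n_3)=0$. Also $|n_1|<n_2<n_3$, and $\gamma$
divides $n_2$ and $n_3$. A prime $p\mid e$ does not divide $2a$, and therefore
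\[
 v_p(n_2)\ge v_p(\gamma)+v_p(e),\qquad v_p(n_3)\ge v_p(n_2)+v_p(e).
\]
Take $P_j=[n_j]P$. By \eqref{eq:log}, the three numbers \eqref{eq:depth} have
valuation at least $v_p(g(X))$ at every prime above $p$. As $p$ is odd, the same
bound holds for their coordinates. Lemma~\ref{lem:test}(ii) gives (C3).

The numbers $w_j$ are now fixed. Take $t$ and $m$ from Lemma~\ref{lem:crt}, with
$H$ as large as we wish and large enough for Lemma~\ref{lem:pass}. Note that
$m\ne0$, and put $U_j=[m]P_j$. Lemma~\ref{lem:pass} completes the verification of
(C1). For $p\mid M(f(t_j))$ it also gives
\[
 v_p\bigl(f(t_j)^{-4\kappa}\boldsymbol\eta\bigr)\ge2\kappa\ge1=v_p(f(t_j)).
\]
So (C2) follows from Lemma~\ref{lem:test}(ii).
\end{proof}

\section{The two size comparisons}\label{sec:sound}

\begin{proposition}\label{prop:sound}
There is a constant $C_2$ such that, if $X\in\Q$ has a certificate with
$h(t)>C_2$, then $X\in\Z$.
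\end{proposition}
\begin{proof}
Let $B=\max\{|n_1|,|n_2|,|n_3|\}$. Let $M$ be the product of the primes
$p>3\kappa+1$ that divide at least one $M(f(t_j))$. Lemma~\ref{lem:height} gives
$h(t_j)\ll M^{48}$ for $j=0,1,2$. In particular, by choosing $C_2$ large we can
make $M$ exceed any given constant. Since $w_j=t_j-t_0$, Lemma~\ref{lem:sum}
gives $B\ll M^{24}$, and hence
\begin{equation}\label{eq:size}
 B^\delta\ll M^{\kappa-1}.
\end{equation}

By (C2) and Lemma~\ref{lem:test}(i), we have $v_p(\boldsymbol\eta)>4\kappa$ for
every $p\mid M$. By Lemma~\ref{lem:read}, $M^\kappa$ divides both
$\Delta(n_1,n_2,n_3)$ and the numerator $I$ of $X-n_1$. As
$|\Delta(n_1,n_2,n_3)|\ll B^\delta$ and $M$ is large, \eqref{eq:size} forces
$\Delta(n_1,n_2,n_3)=0$. With $e$ and $u$ as in \eqref{eq:pell}, this says
\begin{equation}\label{eq:exact}
 u(u+2)=e^3(e+2)n_2^2.
\end{equation}

Next we bound $h(X)$. Let $p\mid M(g(X))$. By (C3) and Lemma~\ref{lem:test}(i),
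at any $\fp\mid p$ we have
\[
 0>v_\fp(x(G))>v_\fp(x(P_2))>v_\fp(x(P_3)).
\]
Writing $G=[\gamma]P$, we deduce from \eqref{eq:log} that
$v_p(n_3)>v_p(n_2)>v_p(\gamma)\ge0$. Thus $p\mid u$, and \eqref{eq:exact} gives
$v_p(u)\ge2v_p(n_2)>v_p(n_2)$. Since $en_2=n_3-u$, it follows that $p\mid e$.
Hence $M(g(X))\le g(n_1)$. As $g(n_1)\ge2$, Lemma~\ref{lem:height} and the choice
of $k$ yield
\begin{equation}\label{eq:hX}
 h(X)\le C_1g(n_1)^{48}\le e.
\end{equation}

Finally we use a classical growth property of Pell equations (cf.\
\cite[Lemma 2.3]{JSWW}). Equation \eqref{eq:exact} reads
$(u+1)^2-e(e+2)(en_2)^2=1$ with $n_2\ne0$. So for some $r\ge1$,
\[
 |u+1|+e|n_2|\sqrt{e(e+2)}=\Bigl(e+1+\sqrt{e(e+2)}\Bigr)^r.
\]
The coefficient of the square root on the right is $\equiv r\pmod e$. Thus
$e\mid r$, and $|u+1|\ge(e+1)^r\ge3^e$. With \eqref{eq:hX}, this gives
\[
 |I|\le(1+|n_1|)\exp h(X)\le2B\,|u+1|\ll B^{12k+2}\le B^\delta.
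\]
But $M^\kappa\mid I$ and $M$ is large, so \eqref{eq:size} forces $I=0$. That is,
$X=n_1$.
\end{proof}

\section{The last unknown}\label{sec:last}

The principle that finitely many algebraic choices cost only one unknown is
known; see Daans, Dittmann and Fehm \cite{DDF} and \cite[Section 8]{Sun26}. Here
is a direct proof.

\begin{lemma}\label{lem:one}
Let $V$ be a reduced scheme of finite type over $\Q$, and let
$\pi:V\to\mathbb A^n$ be a morphism with finite fibres. There is
$F\in\Z[A_1,\ldots,A_n,W]$ such that
\[
 \pi(V(\Q))=\{\mathbf a\in\Q^n:\ F(\mathbf a,w)=0\text{ for some }w\in\Q\}.
\]
\end{lemma}
\begin{proof}
Finite unions correspond to products of polynomials. By Noetherian induction, it
suffices to prove the assertion for some nonempty open subset of $V$. We may
therefore assume that $V=\operatorname{Spec}S$ for a domain $S$. Let $R$ be the
image of $\Q[A_1,\ldots,A_n]$ in $S$.

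The fraction field of $S$ is finite over that of $R$. It is generated by an
element $\theta\ne0$ satisfying $\theta^d+c_1\theta^{d-1}+\cdots+c_d=0$ with
$c_j\in R$. For a suitable nonzero $r\in R$ we have $S[1/r]=R[1/r,\theta]$, and
$\theta$ is a unit of this ring. Put $w=1/(r\theta)$. Then
\[
 1+c_1(rw)+\cdots+c_d(rw)^d=0,
\]
so $rw$ is a unit of $R[w]$. Hence $R[w]$ contains $\theta$ and $1/r=w\theta$,
and $S[1/r]=R[w]$.

Thus $(\pi,w)$ identifies the open set $r\ne0$ with a closed subscheme of
$\mathbb A^{n+1}$. Take for $F$ the sum of the squares of its defining
polynomials, with denominators cleared.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:complete} and~\ref{prop:sound}, a nonzero $X\in\Q$ is an
integer if and only if it has a certificate with $h(t)>C_2$. The last condition
only removes finitely many values of $t$.

Write each of the eight points as $[\nu]Q$, where $Q\in E(K)$ is an affine point
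at which the $\nu$th division polynomial does not vanish. Multiplication by
$\nu$ is then given by one pair of rational functions. Each $V_j$ is given by the
chord formula, since $U_j\ne\pm[i]P_j$. Expand all elements of $K$ and $L$ in
fixed bases over $\Q$, and express nonvanishing by means of norms. For each of
the four instances of $\Phi$, introduce $r_1,r_2$ and square roots of the three
numbers \eqref{eq:Phi}.

The inputs, certificates and witnesses are now described by the rational points
of a locally closed subvariety $V$ of an affine space over $\Q$, on which all
denominators are required to be nonzero. Project $V$ to $X$ and to the following
$25$ coordinates: the $16$ components of the abscissas of the points $Q$, the
number $t$, and the four pairs $(r_1,r_2)$. The remaining coordinates are
ordinates and square roots, so the fibres are finite.

Lemma~\ref{lem:one} gives a polynomial in $X$ and $26$ further variables that has
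a rational zero at $X$ exactly when such a certificate exists. Multiplying it by
$X$, to include the integer $0$, we obtain the required $F$.
\end{proof}

\end{document}
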